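\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Extreme coefficients of the Links-Gould polynomial]{On the extreme coefficients of the Links-Gould polynomial of an alternating link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the parts of highest and lowest total degree of the Links-Gould polynomial of every non-split alternating link. They enumerate the indegree sequences of the strongly connected orientations of the two Tait graphs. We deduce that the log-concavity conjecture of Harper, Kohli, Song and Tahar holds along these two lines for a class of links containing all special alternating links, all closures of alternating $3$-braids and all four-strand Turk's head links. The full conjecture remains open.
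\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The Links-Gould polynomial $LG(L;t_0,t_1)$ is a two variable generalization of the Alexander polynomial. Atsushi Ishii conjectured \cite{Is}, and Matthew Harper and Ben-Michael Kohli recently proved \cite{HK}, that for an alternating link $L$ one can write
$$
\pm\, LG(L;-x,-y)=\sum_{i,j}a_{ij}\,x^iy^j,\qquad a_{ij}\geq 0 .
$$
Harper, Kohli, Jiebo Song and Guillaume Tahar conjecture that the $a_{ij}$ form a log-concave sequence without internal zeros along every line of $\mathbb Z^2$ \cite{HKST}. They prove this for $(2,n)$ torus links and for twist knots. Stavros Garoufalidis, Shana Yunsheng Li and Josephine Yu checked a stronger form of it for alternating knots with at most $19$ crossings \cite{GLY}.

We do not settle this conjecture. We treat the two lines on which $i+j$ is largest and smallest. On these lines we determine the coefficients for every non-split alternating link. We prove that they are log-concave when the Alexander numbering of a reduced alternating diagram takes at most four values, and for one infinite family where it takes five.

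Our tool is a formula of \cite{HK} that expresses $LG$ through a product of two determinants. It extends the description of the R-matrix as the exterior algebra of Burau matrices, due to Kauffman and Saleur for the Alexander polynomial \cite{KS} and to Kohli for $LG$ at $t_0t_1=1$ \cite{Ko}. We expand both determinants in spanning trees, as is done in \cite{Cr,HK}, and read a pair of trees as the choice of a corner at each crossing. In extreme degree all chosen corners have the same color, and we show that the pair of trees then reduces to a single acyclic orientation. Log-concavity follows from the theory of Lorentzian polynomials, applied in the way Elena Hafner, Karola M\'esz\'aros and Alexander Vidinas apply it to the Alexander polynomial of special alternating links \cite{HMV}.

Our formula can be compared with Morwen Thistlethwaite's computation of the outermost coefficients of the Kauffman polynomial from the Tutte polynomial of a Tait graph \cite{Th}. Here the orientation of the link provides an additional grading.

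Section 1 contains the definitions and the main statement. In section 2 we write $LG$ as a sum over corners, and in section 3 we prove the main theorem. Section 4 is about Turk's head links.

\section{Definitions and main result}

Throughout, $D\subset S^2$ is a connected reduced alternating diagram of an oriented link $L$, with at least two crossings. Its \emph{segments} are the edges of the underlying $4$-valent graph. A crossing $c$ has sign $\varepsilon_c=\pm1$, and $c_+$, $c_-$ are the numbers of positive and negative crossings.

\subsection{The Links-Gould polynomial}

At a crossing $c$, let $o_c^-,o_c^+$ be the incoming and outgoing segments of the over-strand, and $u_c^-,u_c^+$ those of the under-strand. Fix a segment $s_0$ and two indeterminates $\xi_c,\eta_c$ for each crossing. Define square matrices $A$ and $B$, indexed by the segments other than $s_0$, by adding up the following contributions of the crossings:
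$$
\begin{array}{c|ccc}
(\text{row},\text{column}) & (o_c^+,o_c^-) & (u_c^+,u_c^-) & (u_c^+,o_c^-)\\ \hline
A & 1 & \xi_c & 1-\xi_c\\
B & \eta_c & 1 & 1-\eta_c
\end{array}
$$
Let $\mathbb E$ be the linear map, defined on polynomials of degree at most one in each indeterminate, that performs in every monomial and for every $c$ the substitution
$$
1\mapsto 1,\qquad \xi_c\mapsto t_0^{\varepsilon_c},\qquad \eta_c\mapsto t_1^{\varepsilon_c},\qquad \xi_c\eta_c\mapsto 1 .
$$

\begin{thm}[Harper-Kohli \cite{HK}]\label{HK}
$LG(L;t_0,t_1)=\pm\,\mathbb E\big[\det(I-A)\det(I-B)\big]$.
\end{thm}

This is the determinant formula of \cite{HK} for a connected diagram cut along a segment, written with one row per segment. For a closed braid the two factors are the minors of Burau matrices that appear there.

\subsection{Tait graphs and scores}

Draw a crossing with both strands pointing upwards. It then has a \emph{top}, a \emph{bottom}, a \emph{left} and a \emph{right} corner. Since $D$ is alternating, its regions have a checkerboard coloring in which the black corners of each crossing are those swept by turning the over-strand counterclockwise. Thus the top and bottom corners are black at a positive crossing and white at a negative one.

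Let $\Gamma_+$ be the plane graph whose vertices are the white regions and whose edges are the crossings. Let $\Gamma_-$ be its dual, whose vertices are the black regions. Both are connected and have neither loops nor bridges.

An \emph{Alexander numbering} assigns an integer to each region, so that the number on the left of a segment exceeds the number on its right by one. The \emph{level} $\ell(v)$ of a region $v$ is half its number. At a crossing, the top and bottom regions have the same level, and the left region lies one level above the right region.

\begin{defn}
A \emph{score} of a graph $\Gamma$ is the indegree vector $m=(m(v))_v$ of a strongly connected orientation of $\Gamma$. We write $S(\Gamma)$ for the set of scores. For $\Gamma=\Gamma_\pm$, set
$$
\lambda(m)=\sum_v\ell(v)\Big(m(v)-\frac{\deg v}{2}\Big),\qquad
P_\pm(t)=\sum_{m\in S(\Gamma_\pm)}t^{\lambda(m)} .
$$
\end{defn}

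For any orientation with indegree vector $m$ we have
\begin{equation}\label{edges}
\lambda(m)=\frac12\sum_e\big(\ell(\text{head of }e)-\ell(\text{tail of }e)\big).
\end{equation}
Reversing all edges gives $P_\pm(t)=P_\pm(t^{-1})$. A connected bridgeless graph has a strongly connected orientation, so $P_\pm\neq0$.

\subsection{The conjecture}

The conjecture of \cite{HKST} asks that $a_{ij}^2\geq a_{i+k,j+l}\,a_{i-k,j-l}$ for all $i,j,k,l$, and that the support of $(a_{ij})$ contain every lattice point of its convex hull. We prove the following.

\begin{thm}\label{main}
Let $D$ be a connected reduced alternating diagram of $L$.
\begin{enumerate}
\item If $a_{ij}\neq0$ then $-c_-\leq i+j\leq c_+$. Moreover
$$
\sum_{i+j=c_+}a_{ij}x^iy^j=(xy)^{c_+/2}P_+(x/y),\qquad
\sum_{i+j=-c_-}a_{ij}x^iy^j=(xy)^{-c_-/2}P_-(x/y).
$$
\item If $\ell$ takes at most two values on the vertices of $\Gamma_+$, the coefficients of $P_+$ are log-concave without internal zeros. The same holds for $\Gamma_-$ and $P_-$.
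\end{enumerate}
\end{thm}

\begin{cor}
If the Alexander numbering of $D$ takes at most four values, the conjecture holds on both lines $i+j=c_+$ and $i+j=-c_-$. This applies to special alternating diagrams and to closures of alternating $3$-braids.
\end{cor}

\begin{proof}
The values are consecutive integers, and the color of a region is determined by the parity of its number. A special diagram has three values and a closed $3$-braid has four.
\end{proof}

\begin{rem}
For the positive trefoil, $\Gamma_+$ consists of three parallel edges and has the two scores $(1,2)$ and $(2,1)$. The graph $\Gamma_-$ is a triangle and has one score. This agrees with
$$
LG(3_1;-x,-y)=1+x+y+x^2+2xy+y^2+x^2y+xy^2 .
$$
\end{rem}

\section{The Links-Gould polynomial expressed as a sum over corners}

Choose a crossing $r$ and take $s_0=u_r^+$. Since $D$ is alternating, $s_0=o_{r'}^-$ for some crossing $r'$.

Each corner of a crossing is bounded by one segment of the under-strand and one segment of the over-strand. Suppose a corner has been chosen at every crossing. Let $\varphi(c)$ be the crossing reached from $c$ along the under-segment of its chosen corner, and $\psi(c)$ the crossing reached along the over-segment.

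\begin{defn}
Such a choice of corners is a \emph{state} if:
\begin{enumerate}
\item the corners chosen at $r$ and at $r'$ are bounded by $s_0$;
\item every orbit of $\varphi$ reaches $r$, and every orbit of $\psi$ reaches $r'$.
\end{enumerate}
A bottom corner at $c$ has weight $x^{\varepsilon_c}$, a top corner has weight $y^{\varepsilon_c}$, and the two other corners have weight $1$. The weight of a state is the product of the weights of its corners.
\end{defn}

The next proposition is a form of the sum over pairs of spanning trees of \cite{HK}. We derive it in full, since we need its exact shape.

\begin{prop}\label{states}
The polynomial $\sum a_{ij}x^iy^j$ is the sum of the weights of all states.
\end{prop}

\begin{proof}
Let $c^\pm$ be the other end of $u_c^\pm$, and $c_\pm$ the other end of $o_c^\pm$. This notation is used in this proof only.

View the rows of $I-A$ as linear forms in variables $X(s)$, with $X(s_0)=0$. Each segment is $o_c^+$ or $o_c^-$ for exactly one $c$. The row of $o_c^+$ is $X(o_c^+)-X(o_c^-)$. Use these rows to eliminate the $X(o_c^+)$, and put $X_c=X(o_c^-)$, so that $X_{r'}=0$. The remaining rows are those of the $u_c^+$ with $c\neq r$, and they become
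$$
(X_{c^+}-X_c)-\xi_c\,(X_{c^-}-X_c).
$$
If we restore the variable $X_{r'}$, the coefficients of each of these forms add up to zero. So all maximal minors agree up to sign, and we may set $X_r=0$ instead of $X_{r'}=0$. The directed matrix-tree theorem gives
$$
\det(I-A)=\pm\sum_f\ \prod_{f(c)=-}(-\xi_c).
$$
Here $f$ runs over the assignments of signs to the crossings such that $f(r)=+$ and every orbit of $c\mapsto c^{f(c)}$ reaches $r$.

Now view the columns of $I-B$ as linear forms in variables $Y(s)$, with $Y(s_0)=0$. The column of $u_c^-$ is $Y(u_c^-)-Y(u_c^+)$. Eliminate the $Y(u_c^-)$ and put $Y_c=Y(u_c^+)$. The columns of the $o_c^-$ with $c\neq r'$ become
$$
(Y_{c_-}-Y_c)-\eta_c\,(Y_{c_+}-Y_c).
$$
As before,
$$
\det(I-B)=\pm\sum_g\ \prod_{g(c)=+}(-\eta_c),
$$
where $g(r')=-$ and every orbit of $c\mapsto c_{g(c)}$ reaches $r'$.

To a pair $(f,g)$ associate the corners bounded by $u_c^{f(c)}$ and $o_c^{g(c)}$. This is a bijection onto the set of states. Apply $\mathbb E$ with $t_0=-x$ and $t_1=-y$. The values $(-,-)$, $(+,+)$, $(+,-)$ and $(-,+)$ of $(f(c),g(c))$ contribute $x^{\varepsilon_c}$, $y^{\varepsilon_c}$, $1$ and $1$ respectively. We conclude by theorem \ref{HK}.
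\end{proof}

\begin{cor}\label{degree}
The total degree of the weight of a state is $c_+$ minus its number of white corners.
\end{cor}

\begin{proof}
At a positive crossing, black corners have degree $1$ and white corners have degree $0$. At a negative crossing these degrees are $0$ and $-1$.
\end{proof}

\section{Proof of the main theorem}

\subsection{States of extreme degree}

By corollary \ref{degree}, all degrees lie between $-c_-$ and $c_+$, and the states of degree $c_+$ are those whose corners are all black. A choice of black corners is the same as an orientation $O$ of $\Gamma_-$: each edge points to the region containing its chosen corner. Let $v_0$ and $w_0$ be the black and the white region adjacent to $s_0$.

\begin{lem}\label{acyclic}
The orientation $O$ defines a state if and only if it is acyclic and $v_0$ is its only sink.
\end{lem}

\begin{proof}
By our choice of coloring, $\varphi(e)$ is the edge that follows $e$ clockwise around the head of $e$, and $\psi(e)$ is the edge that follows it counterclockwise.

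Suppose that $O$ is acyclic with only sink $v_0$. Then $r$ and $r'$ point to $v_0$, which is condition (1). At each step of an orbit of $\varphi$, the head of the current edge either stays where it is or advances along a directed edge. It therefore ends up staying at one vertex. The orbit then runs through all edges at this vertex, which must be a sink, hence $v_0$. So the orbit reaches $r$. The same argument applies to $\psi$ and $r'$.

Conversely, suppose that $O$ defines a state. Then $r$ points to $v_0$. The edges at a sink other than $v_0$ would form an orbit of $\varphi$ that avoids $r$, so there is no such sink.

Assume that $O$ has a simple directed cycle $Z$. Let $U$ be the closed disc bounded by $Z$ that does not contain the face $w_0$. At each vertex of $Z$, turn from the incoming edge of $Z$ to the outgoing one through $U$. All these turns have the same direction. Let $\theta\in\{\varphi,\psi\}$ be the map corresponding to this direction.

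Let $e$ be an edge in $U$. If its head lies on $Z$, then $e$ is not the edge of $Z$ leaving that vertex. So in all cases $\theta(e)$ lies in $U$, and the step from $e$ to $\theta(e)$ is made through a face contained in $U$. But the step of $\varphi$ from $r$ and the step of $\psi$ from $r'$ both follow $s_0$, so they are made through $w_0$. An orbit of $\theta$ starting in $U$ therefore violates condition (2). Hence $O$ is acyclic, and $v_0$ is its only sink.
\end{proof}

Let $O^*$ be the orientation of $\Gamma_+$ obtained by giving each edge of $O$ a clockwise quarter turn. The following lemma is classical in substance, see \cite{GZ,Pr}.

\begin{lem}\label{dual}
Taking the indegree vector of $O^*$ gives a bijection from the acyclic orientations $O$ of $\Gamma_-$ with only sink $v_0$ onto $S(\Gamma_+)$.
\end{lem}

\begin{proof}
Planar duality exchanges directed cycles and minimal directed cuts. So $O$ is acyclic exactly when $O^*$ is strongly connected. The number of edges entering a set $X$ of vertices is $m(X)-e(X)$, where $m(X)=\sum_{v\in X}m(v)$ and $e(X)$ counts the edges with both ends in $X$. Strong connectivity therefore depends only on the indegree vector $m$.

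Two orientations $O^*$ and $O'^*$ have the same indegree vector if and only if the edges on which they differ, oriented as in $O^*$, form a circulation. By duality this means that there is an integer function $h$ on the vertices of $\Gamma_-$, with $h(v_0)=0$, such that for each edge $u\to v$ of $O$
$$
h(u)-h(v)=\begin{cases}1&\text{if the edge is reversed in }O',\\ 0&\text{otherwise.}\end{cases}
$$

Fix an acyclic $O$. Among the finitely many such pairs $(O',h)$, choose one with $\sum_v h(v)$ minimal. If $O'$ had a sink $v\neq v_0$, reversing the edges at $v$ would lower $h(v)$ by one. So $v_0$ is the only sink of the acyclic orientation $O'$. This proves surjectivity.

Suppose now that $O$ and $O'$ are both acyclic with only sink $v_0$, and are related by $h$. Every vertex has a directed path to $v_0$ in $O$, along which $h$ does not increase. Thus $h\geq0$. Exchanging $O$ and $O'$ gives $h\leq0$, so $O=O'$.
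\end{proof}

\begin{proof}[Proof of theorem \ref{main} (1)]
By lemmas \ref{acyclic} and \ref{dual}, the states of degree $c_+$ correspond to the scores $m$ of $\Gamma_+$. Suppose such a state has $p$ bottom corners and $q$ top corners, so that $p+q=c_+$.

At a positive crossing, the edge of $O^*$ points to the left if the chosen corner is the bottom one, and to the right otherwise. At a negative crossing it joins two regions of the same level. By \eqref{edges}, $\lambda(m)=(p-q)/2$. The weight of the state is thus
$$
x^py^q=(xy)^{c_+/2}(x/y)^{\lambda(m)} .
$$

The states of degree $-c_-$ are those whose corners are all white. Both lemmas hold with the colors exchanged, clockwise and counterclockwise being swapped in the proof of the first. The state corresponding to $m\in S(\Gamma_-)$ has weight $(xy)^{-c_-/2}(x/y)^{-\lambda(m)}$. We conclude with $P_-(t)=P_-(t^{-1})$.
\end{proof}

\subsection{Log-concavity}

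Let $J\subset\mathbb N^V$ be a finite set, and let $(\delta_v)$ be the standard basis of $\mathbb Z^V$. The set $J$ is \emph{M-convex} if, whenever $m,m'\in J$ and $m(v)>m'(v)$, there is $u$ with $m(u)<m'(u)$ and $m-\delta_v+\delta_u\in J$. The next lemma belongs to the theory of orientations developed by Frank \cite{Fr}.

\begin{lem}\label{convex}
For any graph $\Gamma$, the set $S(\Gamma)$ is M-convex.
\end{lem}

\begin{proof}
Let $m,m'$ be scores with $m(v)>m'(v)$, and fix an orientation with indegree vector $m$. For $X\subset V$, let $d(X)=m(X)-e(X)$ be the number of edges entering $X$. Call $X$ \emph{tight} if $v\in X$ and $d(X)=1$.

We have $d(X\cap X')+d(X\cup X')\leq d(X)+d(X')$. So if two tight sets do not cover $V$, their intersection is tight. Consequently the minimal tight sets $X_1,\dots,X_k$ have pairwise disjoint complements.

Since $m'$ is a score, $m'(X_i)\geq e(X_i)+1=m(X_i)$. As $m(V)=m'(V)$, this gives $m'(V\setminus X_i)\leq m(V\setminus X_i)$. Summing over $i$, we obtain $m'(W)\geq m(W)$ for $W=\bigcap_iX_i$, where $W=V$ if $k=0$. Because $v\in W$, there is $u\in W$ with $m(u)<m'(u)$.

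Reverse a directed path from $u$ to $v$. The indegree vector becomes $m-\delta_v+\delta_u$. The number $d(X)$ decreases, by one, only when $X$ contains $v$ and not $u$. No such set is tight, so the new orientation is strongly connected.
\end{proof}

A homogeneous polynomial $\sum b_m w^m$ is \emph{denormalized Lorentzian} if $\sum b_m w^m/m!$ is Lorentzian in the sense of \cite{BH}. We use three known facts.
\begin{enumerate}
\item[(a)] If $J$ is M-convex, then $\sum_{m\in J}w^m$ is denormalized Lorentzian \cite[Theorem 3.10]{BH}.
\item[(b)] Setting two variables equal preserves this property \cite[Lemma 4.8]{BLP}.
\item[(c)] The coefficients of a denormalized Lorentzian polynomial in two variables are log-concave without internal zeros \cite[Example 2.26]{BH}.
\end{enumerate}

\begin{proof}[Proof of theorem \ref{main} (2)]
If $\ell$ is constant on $\Gamma_\pm$, then $P_\pm$ is a constant. Otherwise the two levels differ by one, since the graph is connected. Let $V_1$ be the set of vertices of the higher level. Then $\lambda(m)-m(V_1)$ does not depend on $m$.

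By lemma \ref{convex} and (a), the polynomial $\sum_{m\in S(\Gamma_\pm)}w^m$ is denormalized Lorentzian. Set $w_v=t$ for $v\in V_1$ and $w_v=s$ for the other vertices. The result has the same sequence of coefficients as $P_\pm$, and we conclude by (b) and (c).
\end{proof}

\section{Beyond two levels}

\subsection{An obstruction}

M-convexity alone is not enough when there are three levels. Take two vertices of levels $1$ and $-1$, and join both to each of three vertices of level $0$. This graph has two scores, and $\sum_m t^{\lambda(m)}=t+t^{-1}$ has an internal zero. With these levels it is not a Tait graph. A proof for all diagrams has to use the edges that join regions of equal level, as in the following case.

\subsection{Four-strand Turk's head links}

For $k\geq3$, let $D_k$ be the closure of $(\sigma_1\sigma_2^{-1}\sigma_3)^k$. Its graph $\Gamma_-$ has two levels. Its graph $\Gamma_+$ is a bipyramid: a cycle $C$ of length $k$ at level $0$, whose vertices are all joined to two apexes of levels $1$ and $-1$.

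\begin{thm}
For $D_k$ we have $P_+(t)=t^{2-k}\sum_{j=0}^{2k-4}p_jt^j$, where $p_j=p_{2k-4-j}$ and, for $j\leq k-2$, $p_j$ is the coefficient of $t^j$ in
$$
\frac{(2+t)^k-1}{1-t^2}.
$$
The conjecture holds for $D_k$ on both extreme lines $i+j=2k$ and $i+j=-k$.
\end{thm}

\begin{proof}
Let $\alpha$ and $\beta$ be the indegrees of the upper and lower apex, and $2+z_v$ the indegree of $v\in C$. Then $\alpha+\beta+z(C)=k$ and $\lambda=\alpha-\beta$.

An integer vector $m$ with sum $|E|$ is an indegree vector if and only if $m(X)\geq e(X)$ for all $X$ \cite{Ha}. So it is a score if and only if $m(X)>e(X)$ for every nonempty proper subset $X$.

For $T\subset C$, let $\kappa(T)$ be the number of maximal arcs of $T$, with $\kappa(\emptyset)=\kappa(C)=0$. The sets $X$ containing no apex or both apexes give the conditions $z_v\in\{-1,0,1\}$ and $|z(C)|<k$. The sets containing one apex give
$$
\alpha,\beta\geq1+M(z),\qquad M(z)=\max_{T\subset C}\big(-z(T)-\kappa(T)\big).
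$$
Taking $T=\emptyset$ and $T=C$ shows that these last conditions already imply $|z(C)|<k$. Put $\mu(z)=z(C)+2M(z)$. A given $z\in\{-1,0,1\}^C$ thus extends to one score for each integer $\lambda$ such that
$$
|\lambda|\leq k-2-\mu(z),\qquad \lambda\equiv k-\mu(z)\pmod 2 .
$$
Hence, for $j\leq k-2$, the number $p_j$ counts the $z$ with $\mu(z)\leq j$ and $\mu(z)\equiv j \pmod 2$.

Delete the zeros of $z$. In the resulting cyclic word, let $n_+$ be the number of entries $1$ followed by $1$, and $n_-$ the number of entries $-1$ followed by $-1$. Then $z(C)=n_+-n_-$.

For an arc $T$, the number $-z(T)-1$ is at most the number of successions $(-1,-1)$ inside $T$. Also $-z(C)\leq n_-$. Therefore $M(z)\leq n_-$. Equality is reached by the union of the arcs spanned by the maximal runs of $-1$, or by $T=C$ if no entry equals $1$. So $\mu(z)=n_++n_-$.

The cyclic words of length $n\geq1$ have generating function
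$$
\operatorname{trace}\begin{pmatrix}t&1\\1&t\end{pmatrix}^{n}=(t+1)^n+(t-1)^n,
$$
and the empty word contributes $1$. Summing over the positions of the zeros gives
$$
\sum_zt^{\mu(z)}=(2+t)^k+t^k-1 .
$$
The term $t^k$ plays no role when $j\leq k-2$, and the formula for $p_j$ follows.

Finally,
$$
\frac{(2+t)^k-1}{1-t^2}=\frac1{1-t}\sum_{i=0}^{k-1}(2+t)^i .
$$
Polynomials with positive log-concave coefficients are closed under products and under the substitution $t\mapsto1+t$ \cite{Ho}, as well as under positive rescalings of $t$. Starting from $\sum_{i<k}(2t)^i$ and truncating $1/(1-t)$, we see that $p_0,\dots,p_{k-2}$ is positive and log-concave. This sequence is nondecreasing, so its symmetric extension is log-concave too. Theorem \ref{main} takes care of $P_-$.
\end{proof}

\end{document}
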